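\documentclass[11pt]{amsart}
\usepackage{fullpage,hyperref}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newcommand{\ph}{\varphi}
\newcommand{\Wb}{\overline{W}}

\begin{document}
\title{Normal forms for mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a finite complex which is simply connected or, more generally, has a nilpotent finite cover. We construct a complete homotopy invariant for simplicial maps $X\to Y$. If $X$ has dimension $d$ and $n$ simplices, the invariant can be computed in time $C(Y,d)\,n^K$, where $K$ is an absolute constant. Thus deciding whether two maps are homotopic is fixed-parameter tractable, with no stable range hypothesis. When a simply connected $Y$ is part of the input, the running time is still polynomial in each dimension, but the problem is $\mathrm{W}[1]$-hard with the dimension as parameter. The proof turns homotopy into twisted conjugacy in a nilpotent group of bounded class.
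\end{abstract}
\maketitle

\section{Introduction}

Deciding whether two maps are homotopic is the most basic algorithmic problem of homotopy theory. For arbitrary targets it contains the word problem for groups. For simply connected targets there is a positive theory, which began with Brown \cite{Brown}. \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner \cite{CKMVW} showed that in each fixed dimension, homotopy groups and stable sets of homotopy classes can be computed in polynomial time. Outside the stable range the extension problem is undecidable \cite{Undec}, but given maps can still be compared:

\begin{thm*}[Filakovsk\'y and Vok\v{r}\'inek \cite{FV}]
There is an algorithm which decides whether two simplicial maps from a finite complex to a simply connected finite complex are homotopic relative to a subcomplex.
\end{thm*}

Our subject is the cost of this comparison. The 2013 preprint of \cite{FV} asserts that it is polynomial in each fixed dimension, without a bound on the degree; the abstract of the published version no longer makes this assertion. We know of no earlier bound whose degree is independent of the dimension, even for maps to $S^2$.

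The difficulty is that homotopy classes do not form a group, and the indeterminacy of each invariant depends on the values of the preceding ones. For instance, a map $S^1\times S^2\to S^2$ of degree $r$ on the second factor has a Hopf invariant defined only modulo $2r$. Climbing a Postnikov tower therefore means solving a sequence of integer linear systems, each with coefficients built from solutions of the last. A priori, the number of digits is multiplied at every stage by the size of the domain.

We will see that this growth can be avoided, and that simple connectivity is not needed. Say that a connected space is \emph{$(d,s)$-nilpotent} if $\pi_1$ is nilpotent of class at most $s$ and every product $(g_1-1)\cdots(g_s-1)$ with $g_j\in\pi_1$ annihilates $\pi_i$ for $2\le i\le d$. The \emph{size} of a simplicial complex is its number of simplices. Maps are given simplicially, homotopies are continuous, and time is counted in bit operations.

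\begin{thm}\label{thm:main}
There is an absolute constant $K$ such that for all $d,s\geq1$ there are constants $c,C$ and a deterministic algorithm with the following properties. Its input consists of
\begin{itemize}
\item a simplicial pair $(X,A)$ of size $n$ and dimension at most $d$;
\item a finite complex $Y$ with a regular cover $\tilde Y$ of size $m$ which is $(d,s)$-nilpotent;
\item a simplicial map $f:X\to Y$.
\end{itemize}
In time $C(nm^c)^K$ it outputs a string $I(f)$. Two maps $f$ and $g$ which agree on $A$ are homotopic rel $A$ if and only if $I(f)=I(g)$. For simply connected $\tilde Y$ one can take $c=2^d$.
\end{thm}

As usual, the hypothesis on $\tilde Y$ is a promise which the algorithm does not check. The cases where $A$ is empty or a point give free and based homotopy. Fixing the target, we obtain:

\begin{cor}
Let $Y$ be a finite connected complex with a nilpotent finite cover. Homotopy of maps to $Y$ from $d$-dimensional complexes of size $n$ can be decided in time $C(Y,d)\,n^K$, where $K$ depends on neither $Y$ nor $d$.
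\end{cor}

This covers spheres, real and complex Grassmannians, lens spaces, compact connected Lie groups and infranilmanifolds. It goes beyond the assertion in the preprint of \cite{FV} in three respects: the exponent is universal, the target may have infinite fundamental group, and each map receives its own complete invariant. We do not try to optimize $K$.

The values of $I$ also parametrize the set of homotopy classes. Manin \cite{Manin} computed this set when $Y$ is rationally an H-space through the dimension of $X$, and asked for a computable description in the next dimension. Part (i) of the following theorem gives one in all dimensions. We write $\Map_A(X,Y)$ for the space of maps with a given restriction to $A$.

\begin{thm}\label{thm:desc}
Let $(X,A)$ be as above and let $Y$ be simply connected of size $m$.
\begin{enumerate}
\item[(i)] The homotopy classes rel $A$ of continuous extensions of a simplicial map $A\to Y$ are in bijection with an explicit set of integer vectors. Membership of a vector with $b$-bit entries can be tested in time $C(d)(bnm^{2^d})^K$.
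\item[(ii)] For $k\geq1$ and a simplicial map $f$, a finite presentation of $\pi_k(\Map_A(X,Y),f)$, with exponents written in binary, can be computed in time $C(d,k)(nm^{2^{d+k}})^K$.
\end{enumerate}
\end{thm}

By \cite{Undec}, there is no algorithm which tells whether the set in (i) is empty.

In place of the Postnikov tower we use the lower central series of Kan's loop group, whose convergence is due to Curtis \cite{Curtis} and Bousfield--Kan \cite{BK}. A homotopy then becomes a solution of a single equation $t'=\ph(h)t\psi(h)^{-1}$ in a nilpotent group. Solving such equations by induction on the class is a standard method; see Roman'kov and Ventura \cite{RV}. Efficient conjugacy algorithms are known when both the class and the number of generators are bounded \cite{MMNV}. Here the number of generators grows with $X$, and our task is to keep the class out of the exponent.

\subsection{Dependence on the target}

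In Theorem \ref{thm:main} the exponent of $m$, unlike that of $n$, grows with $d$. Under standard complexity hypotheses this is unavoidable.

\begin{thm}\label{thm:hard}
Deciding whether two simplicial maps from a triangulated $d$-sphere to a simply connected $6$-dimensional complex are homotopic is $\mathrm{W}[1]$-hard with parameter $d$. Under the exponential time hypothesis, it cannot be done in time $\Phi(d)(n+m)^{o(d)}$ for any computable $\Phi$.
\end{thm}

This is the analogue for homotopy testing of Matou\v{s}ek's theorem \cite{Mat} on computing homotopy groups. Like that theorem, it uses Anick's idea \cite{Anick} of encoding a computation in relations among Whitehead products. We leave open where the optimal exponent of $m$ lies between $\Omega(d)$ and $O(2^d)$.

\subsection{Structure of the paper}
In section 2 we replace the target by the classifying space of a virtually nilpotent simplicial group, and in section 3 we translate homotopy into twisted conjugacy. Section 4, which contains no topology, constructs normal forms for twisted conjugacy and bounds their cost. These ingredients are combined in section 5. Section 6 proves Theorem \ref{thm:hard} and can be read on its own.

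\section{Homotopy theory of simplicial groups}

We follow the conventions of \cite[Ch.~IV and VI]{May}. A simplicial group $\Gamma$ has a universal principal bundle $W\Gamma\to\Wb\Gamma$. This is a Kan fibration between Kan complexes, with $W\Gamma$ contractible. The functor $\Wb$ takes surjections to Kan fibrations.

Let $Z$ be a \emph{reduced} simplicial set, that is, one with a single vertex. Its \emph{loop group} $GZ$ is generated in degree $q$ by symbols $\bar z$ for $z\in Z_{q+1}$, subject only to the relations $\overline{s_0z}=1$. The simplicial operators are
$$d_0\bar z=(\overline{d_0z})^{-1}\,\overline{d_1z},\qquad d_i\bar z=\overline{d_{i+1}z}\quad(i>0),\qquad s_i\bar z=\overline{s_{i+1}z}.$$
Kan's theorem says that the natural map $Z\to\Wb GZ$ is a weak equivalence. In particular, $\pi_0GZ=\pi_1Z$.

Now let $\tilde Z\to Z$ be a connected regular cover with finite deck group $F$, and let $N$ be the kernel of $GZ\to\pi_1Z\to F$, where $F$ is regarded as a constant simplicial group. If $T$ is a maximal tree in $\tilde Z$, then
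\begin{equation}\label{eq:schreier}
N\cong G(\tilde Z/T).
\end{equation}
Indeed, the Schreier graph of $N_q$ in $(GZ)_q$ has one edge for each simplex of $\tilde Z_{q+1}\setminus s_0\tilde Z_q$, joining the first two vertices of that simplex. The simplices $s_q\cdots s_1e$, for $e$ an edge of $T$, form a maximal tree in this graph. These trees are preserved by the simplicial operators, and collapsing them gives \eqref{eq:schreier}. They also provide coset representatives for $N_q$ of length less than $|F|$. A word which lies in $N_q$ is rewritten in the free basis of $N_q$ by following it in the graph.

\subsection{The lower central series}

Write $\gamma_1N=N$ and $\gamma_{r+1}N=[\gamma_rN,N]$. We quote two convergence results for a reduced simplicial set $V$.
\begin{itemize}
\item If $V$ is simply connected, then $\pi_i(\gamma_rGV)$ is trivial for $i<\log_2r$. This is a weak form of Curtis's connectivity theorem \cite{Curtis}.
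\item If $V$ is nilpotent, then for each $i$ the map from $\pi_iGV$ to the tower $\{\pi_i(GV/\gamma_rGV)\}_r$ is a pro-isomorphism \cite[Ch.~III, \S6 and Ch.~IV, \S4]{BK}. Equivalently, for all $i$ and $r$ there is an $r'\geq r$ such that $\pi_i(\gamma_{r'}GV)\to\pi_i(\gamma_rGV)$ is trivial. No finiteness hypothesis on $V$ is required.
\end{itemize}

Our model for $Z$ will be the simplicial group $\Gamma=GZ/\gamma_{c+1}N$, together with the natural map $\eta:Z\to\Wb\Gamma$. In each degree, $\Gamma$ has a free nilpotent normal subgroup with quotient $F$.

\begin{prop}\label{prop:faithful}
For all $d$ and $s$ there is a $c$ with the following property. Suppose that $\tilde Z$ is $(d,s)$-nilpotent and that $\dim X\le d$. If $f,g:X\to Z$ agree on $A$ and $\eta f\simeq\eta g$ rel $A$, then $f\simeq g$ rel $A$. If $\tilde Z$ is simply connected, one can take $c=2^d$, and then $\eta$ is $(d+1)$-connected.
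\end{prop}

\begin{proof}
The fiber of $\Wb GZ\to\Wb\Gamma$ is $\Wb\gamma_{c+1}N$. If $\tilde Z$ is simply connected and $c=2^d$, this fiber is $d$-connected by \eqref{eq:schreier} and Curtis's theorem. This settles the simply connected case.

For the general case, let $\mathcal C$ be the class of reduced $(d,s)$-nilpotent simplicial sets with no homotopy above degree $d$. We claim that for each $r$ there is a single $r'\geq r$ such that
\begin{equation}\label{eq:uniform}
\pi_i(\gamma_{r'}GV)\to\pi_i(\gamma_rGV)\text{ is trivial for all }V\in\mathcal C\text{ and }i\le d.
\end{equation}
If not, choose a counterexample $V_{r'}$ for each $r'$. We may take these to be Kan complexes, since a weak equivalence of free simplicial groups is a simplicial homotopy equivalence and remains one after applying $\gamma_r$. Their product then belongs to $\mathcal C$, so some $r'$ works for the product. This $r'$ also works for the retract $V_{r'}$, a contradiction.

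Attaching cells of dimension at least $d+2$ to $Z$ does not affect whether $f$ and $g$ are homotopic rel $A$. As $\eta$ is natural, we may therefore assume that $Z$ has no homotopy above degree $d$. Put
$$B=\Wb GZ,\qquad B_r=\Wb(GZ/\gamma_rN),\qquad E_r=B\times_{B_r}B,$$
and regard $f$ and $g$ as maps to $B$. The first projection $E_r\to B$ is a fibration with fiber $\Wb\gamma_rN$, and the diagonal is a section. Hence $\pi_i(E_r,B)\cong\pi_{i-1}(\gamma_rN)$ for $i\geq1$, naturally in $r$; for $i=1$ this is a bijection of pointed sets. By \eqref{eq:schreier} and \eqref{eq:uniform}, there are $1=r_0\le r_1\le\dots\le r_d$, depending only on $d$ and $s$, such that each map $(E_{r_{j+1}},B)\to(E_{r_j},B)$ is trivial on relative homotopy in degrees at most $d$.

Take $c=r_d$. If $\eta f\simeq\eta g$ rel $A$, then by homotopy lifting we may assume that $f$ and $g$ have the same projection to $B_{r_d}$. They define a map $(f,g):X\to E_{r_d}$ which sends $A$ and the vertices of $X$ to the diagonal. After composing with the map to $E_{r_{d-1}}$ we can compress the $1$-cells into the diagonal, after composing with the next map we can compress the $2$-cells, and so on. Thus $(f,g)$ is homotopic rel $A$ in $E_{r_0}$ to a map into the diagonal. Projecting this homotopy to the two factors shows that $f\simeq g$ rel $A$.
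\end{proof}

Note that this argument gives no explicit value of $c$ unless $\tilde Z$ is simply connected.

\section{Homotopy and twisted conjugacy}

In this section $\Gamma$ is any simplicial group and $X$ is a finite ordered simplicial complex, viewed as a simplicial set. The letter $\sigma$ denotes a nondegenerate simplex, and $|\sigma|$ its dimension. Define
$$\hat P=\prod_{\sigma\notin A}\Gamma_{|\sigma|},\qquad \hat Q=\prod_{|\sigma|\geq1}\ \prod_{i=0}^{|\sigma|}\Gamma_{|\sigma|-1}.$$
For $h\in\hat P$ we set $h_\sigma=1$ when $\sigma\in A$. There are two homomorphisms $\ph,\psi:\hat P\to\hat Q$, given by
$$\ph(h)(\sigma,i)=h_{d_i\sigma},\qquad\psi(h)(\sigma,i)=d_ih_\sigma.$$
They define an action of $\hat P$ on the set $\hat Q$ by \emph{twisted conjugation}:
\begin{equation}\label{eq:action}
h\cdot t=\ph(h)\,t\,\psi(h)^{-1}.
\end{equation}

A simplicial map $f:X\to\Wb\Gamma$ is the same as a twisting function. This consists of elements $\tau(\sigma)\in\Gamma_{|\sigma|-1}$, for $|\sigma|\geq1$, such that whenever $|\sigma|\geq2$,
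\begin{equation}\label{eq:twist}
d_0\tau(\sigma)=\tau(d_0\sigma)^{-1}\tau(d_1\sigma),\qquad d_i\tau(\sigma)=\tau(d_{i+1}\sigma)\quad(i>0).
\end{equation}
Define $t_f\in\hat Q$ by $t_f(\sigma,0)=\tau(\sigma)$ and $t_f(\sigma,i)=1$ for $i>0$. The pullback bundle $E_f=f^*W\Gamma$ is $\Gamma\times X$ in each degree, with $\Gamma$ acting on the right and with faces
\begin{equation}\label{eq:faces}
d_i(\gamma,\sigma)=\bigl(t_f(\sigma,i)\,d_i\gamma,\ d_i\sigma\bigr).
\end{equation}

The next proposition is a relative form of the classification of principal bundles, together with the standard description of the mapping space in terms of the gauge group \cite{Got}.

\begin{prop}\label{prop:gauge}
Let $f,g:X\to\Wb\Gamma$ agree on $A$.
\begin{enumerate}
\item[(i)] We have $f\simeq g$ rel $A$ if and only if $t_f$ and $t_g$ lie in the same $\hat P$-orbit.
\item[(ii)] Let $S$ be the stabilizer of $t_f$. Let $S'$ be the corresponding stabilizer for the constant homotopy at $f$ on the pair $(X\times\Delta^1,X\times\{0\}\cup A\times\Delta^1)$. Then $\pi_1(\Map_A(X,\Wb\Gamma),f)$ is isomorphic to the quotient of $S$ by the restriction of $S'$ to $X\times\{1\}$.
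\end{enumerate}
\end{prop}

\begin{proof}
Over a single simplex $\sigma$, a bundle map $E_f\to E_g$ is freely determined by the image $(h_\sigma,\sigma)$ of $(1,\sigma)$. By \eqref{eq:faces}, these maps fit together exactly when
$$t_g(\sigma,i)\,d_ih_\sigma=h_{d_i\sigma}\,t_f(\sigma,i)\quad\text{for all }\sigma\text{ and }i.$$
So the isomorphisms $E_f\to E_g$ which are the identity over $A$ are the elements $h\in\hat P$ with $h\cdot t_f=t_g$.

Let $\mathcal E$ be the simplicial set of equivariant maps $E_f\to W\Gamma$ which agree over $A$ with the canonical one. The bundle $E_f$ is built from $E_f|_A$ by attaching free cells $\Gamma\times\Delta^q$. Since $W\Gamma$ is a contractible Kan complex, so is $\mathcal E$. Since $W\Gamma\to\Wb\Gamma$ is a Kan fibration, so is the projection $\mathcal E\to\Map_A(X,\Wb\Gamma)$. Its image is therefore the component of $f$. The vertices of the fiber over $g$ are the isomorphisms just described, which proves (i).

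The fiber over $f$ is the simplicial group $\mathcal G$ of automorphisms of $E_f$ rel $A$, and $\mathcal E$ is a principal $\mathcal G$-bundle over the component of $f$. The fundamental group of that component is thus $\pi_0\mathcal G$. Finally, $\mathcal G_0=S$, and $S'$ is the group of $1$-simplices of $\mathcal G$ which start at the identity.
\end{proof}

To see which orbits occur, call $t\in\hat Q$ a \emph{cocycle} if for $|\sigma|\geq2$ and $i<j$,
\begin{equation}\label{eq:cocycle}
t(d_j\sigma,i)\;d_it(\sigma,j)=t(d_i\sigma,j-1)\;d_{j-1}t(\sigma,i).
\end{equation}
This says that the operators defined by \eqref{eq:faces} satisfy $d_id_j=d_{j-1}d_i$, so the condition is invariant under $\hat P$.

\begin{lem}\label{lem:cocycle}
Given $f_0:A\to\Wb\Gamma$, the homotopy classes rel $A$ of extensions of $f_0$ correspond bijectively to the $\hat P$-orbits of cocycles which agree with $t_{f_0}$ on $A$.
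\end{lem}

\begin{proof}
When $t(\sigma,i)=1$ for all $\sigma$ and all $i>0$, equations \eqref{eq:cocycle} and \eqref{eq:twist} are equivalent. By Proposition \ref{prop:gauge}, it suffices to bring every cocycle to this form. Suppose this is done in dimensions less than $q$, and let $\sigma\notin A$ have dimension $q$. By \eqref{eq:cocycle}, the elements $t(\sigma,i)$ with $i>0$ form a horn in $\Gamma$. Simplicial groups are Kan complexes, so the horn has a filler $h_\sigma$. Acting by these fillers completes the inductive step.
\end{proof}

\section{Quantitative reduction}

Fix $c$. In this section $P$ and $Q$ are finite products of finitely generated free nilpotent groups of class $c$, and $M\geq2$ bounds their Hirsch lengths. We write $C$ for constants depending only on $c$ and $K$ for absolute constants; both may increase from line to line.

Let $\mathfrak p$ be the rational Lie algebra of $P$. It is a direct sum of free nilpotent Lie algebras, graded by bracket length. We give $\mathfrak p$ the Baker--Campbell--Hausdorff (BCH) product and regard $P$ as the subgroup generated by the free generators. In this group $x^a=ax$. Let $\Lambda=\bigoplus_{i\le c}\Lambda_i$ be the Lie ring generated by the same elements. The Magnus--Witt theorem \cite[Ch.~5]{MKS} says that
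$$\gamma_iP=P\cap\mathfrak p_{\geq i},$$
and that taking the component of degree $i$ identifies $\gamma_iP/\gamma_{i+1}P$ with $\Lambda_i$. The same conventions apply to $Q$ and $\mathfrak q$. Homomorphisms $P\to Q$ extend to Lie homomorphisms $\mathfrak p\to\mathfrak q$, and are specified by the matrices of these.

We use coordinates in the Lyndon basis of $\Lambda$, ordered by increasing degree. Its structure constants are bounded by $C$, because a nonzero bracket involves at most $c$ generators.

Let $D=D(c)$ be a common denominator for the coefficients of the BCH formula through degree $c$, and put
$$P^+=\bigoplus_{i\le c}D^{1-i}\Lambda_i.$$
The Lie bracket of two elements of $P^+$ lies in $DP^+$. Hence $P^+$ is both an additive lattice and a group, and it contains $P$. Its elements have bounded denominators, so we can measure their length in digits by $\ell(x)=\log_2(2+\lVert x\rVert_1)$.

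The BCH formula in any number of variables is a combination of brackets of length at most $c$, with coefficients bounded by $C$. The norm of $x_1^{a_1}\cdots x_r^{a_r}$ is therefore at most $C(1+\sum|a_i|\lVert x_i\rVert_1)^c$, which gives
\begin{equation}\label{eq:size}
\ell(x_1^{a_1}\cdots x_r^{a_r})\le C\Bigl(\max_i\ell(x_i)+\max_i\log_2(2+|a_i|)+\log_2r\Bigr).
\end{equation}
The same bound holds for the partial products, and each multiplication takes $CM^K$ arithmetic operations. So the product can be computed in time $C$ times a polynomial of absolute degree in $M$, $r$ and the lengths of the data. The point of \eqref{eq:size} is that the number of digits is multiplied only by a constant. We can afford to apply it $C$ times in succession.

We will also use the fact that the Hermite normal form of an integer matrix, a transformation which produces it, and a basis of the integer kernel can be computed in polynomial time \cite{KB}, \cite[Ch.~5]{Sch}.

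\subsection{Echelon bases}

The \emph{depth} of a nonzero $x\in\mathfrak p$ is the index of its first nonzero coordinate, and this coordinate is its \emph{leading coefficient}. The elements whose first $k-1$ coordinates vanish form a normal subgroup, on which the $k$th coordinate is a homomorphism.

\begin{defn}
Elements $g_1,\dots,g_r$ of a subgroup $S\le P^+$ form an \emph{echelon basis} if their depths strictly increase, and every nontrivial element of $S$ has the same depth as some $g_i$, with leading coefficient an integer multiple of that of $g_i$.
\end{defn}

This is a version of the usual induced polycyclic sequence \cite[Ch.~9]{Sims}. Cancelling leading coefficients one at a time shows that each $x\in S$ is uniquely of the form $g^a:=g_1^{a_1}\cdots g_r^{a_r}$ with $a\in\mathbb Z^r$. The first nonzero $a_i$ determines the depth and leading coefficient of $x$.

To compute $a$, we treat one degree at a time. If $x\in\mathfrak p_{\geq j}$, the exponents of those $g_i$ which begin in degree $j$ solve a triangular linear system. They have at most $\ell(x)+CM\max_i\ell(g_i)$ digits. Dividing $x$ on the left by the corresponding product puts it in $\mathfrak p_{\geq j+1}$. There are $c$ rounds, so by \eqref{eq:size} every number which occurs has at most $C(\ell(x)+M\max_i\ell(g_i))$ digits. We call this procedure \emph{sifting}.

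The group commutators bracketed as in the Lyndon basis form an echelon basis of $P$, and likewise of $Q$. For $u\in Q$, let $[u]_j$ be the vector of exponents of the commutators of length $j$ in $u$. Multiplying $u$ by $z\in\gamma_jQ$ leaves $[u]_1,\dots,[u]_{j-1}$ unchanged and adds $[z]_j$ to $[u]_j$.

\begin{lem}\label{lem:basis}
Let $\mathfrak s\subseteq\mathfrak p$ be a subalgebra given by at most $M$ linear equations with $b$-bit rational coefficients. Then an echelon basis of $P\cap\mathfrak s$ can be computed in time $C(Mb)^K$.
\end{lem}

\begin{proof}
The group $P^+\cap\mathfrak s$ is also an additive lattice. Its basis in Hermite normal form is an echelon basis, and can be computed within the stated time. We pass from $P^+$ to $P$ in $c$ steps.

Let $P_i^+=P^+\cap\mathfrak p_{\geq i}$ and $P^{(i)}=P\cdot P_i^+$, so that $P^{(1)}=P^+$ and $P^{(c+1)}=P$. Define
$$\chi_i:P^{(i)}\to D^{1-i}\Lambda_i/\Lambda_i$$
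by sending $pq$, with $p\in P$ and $q\in P_i^+$, to the component of $q$ in degree $i$. This is well defined by the Magnus--Witt theorem. It is a homomorphism because $P_i^+$ is central modulo $P_{i+1}^+$, and its kernel is $P^{(i+1)}$. It is evaluated by sifting through the basis of $P$ in degrees less than $i$.

Suppose that $g_1,\dots,g_r$ is an echelon basis of $P^{(i)}\cap\mathfrak s$. The element $g^a$ lies in $P^{(i+1)}$ if and only if $a$ lies in the lattice
$$L=\Bigl\{a\in\mathbb Z^r:\sum_k a_k\chi_i(g_k)=0\Bigr\}.$$
Since $L\supseteq D^c\mathbb Z^r$, its Hermite basis $a^{(1)},\dots,a^{(r)}$ is upper triangular with entries between $0$ and $D^c$. The first nonzero entry of any vector in $L$ is a multiple of the corresponding diagonal entry. It follows that $g^{a^{(1)}},\dots,g^{a^{(r)}}$ is an echelon basis of $P^{(i+1)}\cap\mathfrak s$.

By \eqref{eq:size}, this step takes a basis with lengths at most $\ell$ to one with lengths at most $C(\ell+\log M)$. After $c$ steps, the lengths and the total time are still at most $C(Mb)^K$.
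\end{proof}

\subsection{Normal forms}

Let $\ph,\psi:P\to Q$ be homomorphisms, and let $P$ act on $Q$ as in \eqref{eq:action}. For $t\in Q$, let $S_j(t)$ be the stabilizer of its image in $Q/\gamma_jQ$. Thus $S_1(t)=P$, and $S_{c+1}(t)$ is the stabilizer of $t$. For $j\le c$ define
$$\delta_j:S_j(t)\to\gamma_jQ/\gamma_{j+1}Q,\qquad\delta_j(k)=t^{-1}(k\cdot t).$$
As $\gamma_jQ$ is central modulo $\gamma_{j+1}Q$, we have
\begin{equation}\label{eq:central}
(hk)\cdot t\equiv(h\cdot t)\,\delta_j(k)\pmod{\gamma_{j+1}Q}\qquad\text{for }h\in P,\ k\in S_j(t).
\end{equation}
In particular, $\delta_j$ is a homomorphism. Moreover $S_j(h\cdot t)=hS_j(t)h^{-1}$, and by \eqref{eq:central} the homomorphism associated to $h\cdot t$ sends $hkh^{-1}$ to $\delta_j(k)$. So the lattice
$$L_j=\delta_j(S_j(t))$$
depends only on the orbit of $t$. It is the indeterminacy of the $j$th invariant.

Every coset of $L_j$ has a unique \emph{reduced} vector, whose entry in each pivot position of the Hermite basis of $L_j$ is nonnegative and smaller than the pivot. We call an element $u$ of the orbit \emph{reduced} if $[u]_j$ is reduced modulo $L_j$ for every $j$.

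\begin{thm}\label{thm:normal}
Every orbit contains exactly one reduced element. If the coordinates of $t$ and the matrices of $\ph$ and $\psi$ have $b$-bit entries, then the reduced element in the orbit of $t$, and an echelon basis of the stabilizer of $t$, can be computed in time $C(Mb)^K$.
\end{thm}

\begin{proof}
Suppose that $u$ and $u'=h\cdot u$ are reduced and agree modulo $\gamma_jQ$. Then $h\in S_j(u)$, so $[u']_j-[u]_j\in L_j$. Both vectors are reduced, hence equal, and $u$ and $u'$ agree modulo $\gamma_{j+1}Q$. Uniqueness follows by induction.

For existence and the time bound, we first compute all the stabilizers from the original element $t$. The condition $k\in S_j(t)$ says that $\ph(k)$ and $t\psi(k)t^{-1}$ have the same image in $\mathfrak q/\mathfrak q_{\geq j}$. Therefore
$$S_j(t)=P\cap\mathfrak s_j,\qquad\text{where}\quad\mathfrak s_j=\{x\in\mathfrak p:\ph(x)-e^{\ad t}\psi(x)\in\mathfrak q_{\geq j}\}.$$
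The subspace $\mathfrak s_j$ is the equalizer of two Lie homomorphisms, so it is a subalgebra. Its equations have coefficients of at most $C(b+\log M)$ bits. Applying Lemma \ref{lem:basis} separately for each $j\le c+1$, we obtain echelon bases of all the $S_j(t)$.

For each $j\le c$, we then evaluate $\delta_j$ on this basis, and compute the Hermite basis of $L_j$ together with its expression in terms of these values. The work for one value of $j$ uses nothing from the work for another. So the time spent so far, and hence the number of digits in all the data, is at most $p=C(Mb)^K$.

Now we construct $h_0=1,h_1,\dots,h_c$ in $P$ such that $[h_j\cdot t]_i$ is reduced for $i\le j$. Given $h_{j-1}$, compute $v=[h_{j-1}\cdot t]_j$ by sifting. Its entries have at most $C(\ell(h_{j-1})+p)$ digits. Reduce $v$ by subtracting multiples of the Hermite basis vectors in order, and call the result $v'$. There are at most $M$ subtractions, and each increases the number of digits by at most $p+1$. Thus we obtain an expression
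$$v'-v=\sum_i a_i\delta_j(g_i),$$
where $(g_i)$ is the echelon basis of $S_j(t)$ and the $a_i$ have at most $C(\ell(h_{j-1})+Mp)$ digits. Put $h_j=h_{j-1}g^a$. By \eqref{eq:central}, the first $j-1$ vectors of $h_j\cdot t$ are those of $h_{j-1}\cdot t$, and the $j$th is $v'$. By \eqref{eq:size},
$$\ell(h_j)\le C\bigl(\ell(h_{j-1})+Mp\bigr).$$
There are only $c$ steps, so every number in the computation has at most $CMp$ digits. The element $h_c\cdot t$ is reduced, and the time bound follows.
\end{proof}

\section{Complete invariants}

From now on the constants $C$ may also depend on $d$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replace $Y$ and $\tilde Y$ by their $(d+1)$-skeleta. This affects neither the hypothesis nor the homotopy classes in question. Then pass to barycentric subdivisions, so that all complexes are ordered and all simplicial maps preserve the order. Sizes increase by a factor of at most $C$. We treat the components of $X$ separately, so assume that $X$ is connected. All choices below are made independently of $f$.

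Collapse a maximal tree in $Y$ to obtain a reduced simplicial set $Z$, with the induced cover $\tilde Z$ and deck group $F$. Choose $c$ by Proposition \ref{prop:faithful}, and let $\Gamma=GZ/\gamma_{c+1}N$. The twisting function of $\eta f$ is $\tau(\sigma)=\overline{f(\sigma)}$, so $t=t_{\eta f}$ can be read off from the input. By Propositions \ref{prop:faithful} and \ref{prop:gauge}, it suffices to compute an element of the $\hat P$-orbit of $t$ which depends only on that orbit.

Let $P\le\hat P$ and $Q\le\hat Q$ be the kernels of the coordinatewise maps to $F$. By \eqref{eq:schreier}, each is a product of at most $Cn$ free nilpotent groups of rank at most $Cm$. We can therefore take
$$M\le Cnm^c.$$
If $F$ is trivial, we let $I(f)$ be the reduced element given by Theorem \ref{thm:normal}.

In general, we first normalize the coordinates in $F$. Consider the graph whose vertices are the simplices of $X$, with an edge $(\sigma,i)$ joining $\sigma$ to $d_i\sigma$. Take the simplices of $A$ as roots, or a single vertex if $A$ is empty, and choose a spanning forest with one root in each tree. Call an element of $\hat Q$ \emph{normalized} if its image in $F$ is trivial on each edge of the forest.

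For $h\cdot t$ to be normalized, the images of the $h_\sigma$ in $F$ are determined, one edge at a time, by their values at the roots. There is one solution if $A$ is nonempty, and there are $|F|$ otherwise. Lift each solution to $\hat P$ using the coset representatives of section 2, and let $t^{(1)},t^{(2)},\dots$ be the resulting translates of $t$. The normalized elements of the $\hat P$-orbit are then exactly the union of the $P$-orbits of the $t^{(a)}$.

Write $t^{(a)}=t_0\lambda$, where $t_0\in Q$ and the coordinates of $\lambda$ are coset representatives. The element $\lambda$ is constant on the $P$-orbit. For $h\in P$,
$$h\cdot(t_0\lambda)=\ph(h)\,t_0\,\psi_\lambda(h)^{-1}\lambda,\qquad\text{where }\psi_\lambda(h)=\lambda\psi(h)\lambda^{-1}.$$
Both $\ph$ and $\psi_\lambda$ are homomorphisms $P\to Q$. Theorem \ref{thm:normal} gives a reduced element $u$ for $t_0$, and $u\lambda$ depends only on the $P$-orbit of $t^{(a)}$. Let $I(f)$ be the lexicographically least of the pairs $(\lambda,u)$ obtained in this way. It represents an element of the $\hat P$-orbit and depends only on that orbit.

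Each coordinate of $t_0$, and of the image of a free generator under $\ph$ or $\psi_\lambda$, is a word of length at most $Cm$, found by Schreier rewriting. By \eqref{eq:size}, the data passed to Theorem \ref{thm:normal} have $b\le C\log(2m)$ bits. The theorem is applied at most $|F|\le m$ times, so the total time is $C(nm^c)^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:desc}]
Here $F$ is trivial. For (i), take $c=2^d$. The map $\eta$ is $(d+1)$-connected, so it induces a bijection on homotopy classes of extensions. By Lemma \ref{lem:cocycle} and Theorem \ref{thm:normal}, these classes correspond to the reduced cocycles $u\in Q$ with prescribed values on $A$. Record $u$ by the integer vector $([u]_1,\dots,[u]_c)$. To test a vector, we check the values on $A$ and the equations \eqref{eq:cocycle}, and then check that the algorithm of Theorem \ref{thm:normal} returns $u$ itself.

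For (ii), use the $(d+k+1)$-skeleton of $Y$ and take $c=2^{d+k}$. Then $\eta$ induces an isomorphism on $\pi_k$ of the mapping spaces. Replacing $(X,A)$ by
$$(X\times\Delta^{k-1},\ X\times\partial\Delta^{k-1}\cup A\times\Delta^{k-1})$$
reduces the problem to computing $\pi_1$, and multiplies the size by a constant depending on $d$ and $k$. Theorem \ref{thm:normal} gives echelon bases of the groups $S$ and $S'$ of Proposition \ref{prop:gauge}(ii). The basis $(g_i)$ of $S$, with relations expressing each $g_i^{\pm1}g_jg_i^{\mp1}$ for $i<j$ in the form $g^a$, is a polycyclic presentation of $S$. Add one relator for the restriction of each basis element of $S'$. All the exponents are found by sifting, within the stated time.
\end{proof}

\section{Dependence on the target}

It remains to prove Theorem \ref{thm:hard}. Deciding whether a graph on $\nu$ vertices has a $k$-clique is $\mathrm{W}[1]$-hard with parameter $k$, and under the exponential time hypothesis it cannot be done in time $\Phi(k)\nu^{o(k)}$ for computable $\Phi$ \cite[Ch.~13 and 14]{Param}. So the theorem follows from the next statement.

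\begin{prop}
Given a graph on $\nu$ vertices and an integer $k\le\nu$, one can construct a simply connected $6$-complex $Y$, a triangulated sphere $X$ of dimension $O(k)$, and simplicial maps $f,g:X\to Y$ which are homotopic if and only if the graph has a $k$-clique. The construction takes time $\Phi(k)\nu^{O(1)}$ for a computable function $\Phi$.
\end{prop}

\begin{proof}
We start with Post's encoding of a computation as a word problem. There is a deterministic Turing machine with $\nu^{O(1)}$ states and letters which uses $l=k+2$ tape cells and tests all $k$-tuples of vertices in turn. A cell holds one vertex, and the adjacency relation is stored in the transition table. On finding a clique, the machine erases its tape and halts in a fixed configuration $w'$.

Record the state on the letter under the head. Configurations are then words of length $l$ in an alphabet of size $\nu^{O(1)}$, and the moves are given by $\nu^{O(1)}$ rules $ab\to a'b'$. Let $\sim$ be the congruence on words generated by these rules, and let $w$ be the initial configuration. The rules preserve the number of heads, at most one forward move applies to a word with one head, and none applies to $w'$. So the property of running to $w'$ is invariant under $\sim$. Hence $w\sim w'$ if and only if there is a $k$-clique.

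Take a wedge of $3$-spheres, one for each position $1\le i\le l$ and each letter $a$, and let $x_{i,a}$ be the corresponding class in $\pi_2$ of its loop space. Brackets will denote Samelson products, which in even degrees are antisymmetric and satisfy the ordinary Jacobi identity. Form $Y$ by attaching $6$-cells to kill the classes
\begin{align*}
&[x_{i,a},x_{j,b}]&&\text{for }|i-j|\geq2,\\
&[x_{i,a},x_{i+1,b}]-[x_{i,a'},x_{i+1,b'}]&&\text{for each }i<l\text{ and each rule }ab\to a'b'.
\end{align*}
For a word $v=v_1\cdots v_l$, put
$$\beta(v)=[\cdots[[x_{1,v_1},x_{2,v_2}],x_{3,v_3}],\dots,x_{l,v_l}]\in\pi_{2l}(\Omega Y)=\pi_{2l+1}(Y).$$
We claim that $\beta(v)=\beta(v')$ if and only if $v\sim v'$.

If $z$ is a bracket of generators in positions less than $i$, then $[z,x_{i+1,b}]=0$. The Jacobi identity then gives
$$[[z,x_{i,a}],x_{i+1,b}]=[z,[x_{i,a},x_{i+1,b}]].$$
Therefore $\beta(v)$ is unchanged when a rule is applied to $v$.

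Conversely, let $V_i$ be the rational vector space spanned by the $\sim$-classes of words of length $i$, placed in degree $2i$, and let $V=\bigoplus_{i=0}^lV_i$. Let $x_{i,a}$ act on $V_{i-1}$ by appending $a$, and by zero on the other summands. These operators satisfy both families of relations. The Quillen model of $Y$ is the free graded Lie algebra on the $x_{i,a}$ and one generator for each $6$-cell, whose differential is the attaching class; its homology is $\pi_*(\Omega Y)\otimes\mathbb Q$ \cite[\S24]{FHT}. Sending the generators of the $6$-cells to zero, we get a Lie homomorphism $\pi_*(\Omega Y)\otimes\mathbb Q\to\End(V)$. Under it, $\beta(v)$ takes the empty word to $(-1)^{l-1}$ times the class of $v$. This proves the claim.

Each attaching map is one of finitely many fixed maps to a wedge of at most four spheres. Using simplicial mapping cones, we can thus triangulate $Y$ with $\nu^{O(1)}$ simplices. The iterated Whitehead product $S^{2l+1}\to\bigvee_{i=1}^lS^3$ has a simplicial representative, on a triangulated sphere $X$, which can be computed from $l$ alone. Compose it with the two inclusions $\bigvee_iS^3\to Y$ specified by $w$ and $w'$. The resulting maps $f$ and $g$ represent $\beta(w)$ and $\beta(w')$ up to a common sign. Since $Y$ is simply connected, they are homotopic exactly when $w\sim w'$.
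\end{proof}

\begin{thebibliography}{99}

\bibitem{Anick} D.~J. Anick, \emph{The computation of rational homotopy groups is \#P-hard}, Computers in geometry and topology, Lecture Notes in Pure and Appl. Math. 114, Dekker, 1989, 1--56.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Brown} E.~H. Brown, Jr., \emph{Finite computability of Postnikov complexes}, Ann. of Math. \textbf{65} (1957), 1--20.

\bibitem{CKMVW} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'inek and U.~Wagner, \emph{Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension}, SIAM J. Comput. \textbf{43} (2014), 1728--1780.

\bibitem{Undec} \bysame, \emph{Extendability of continuous maps is undecidable}, Discrete Comput. Geom. \textbf{51} (2014), 24--66.

\bibitem{Curtis} E.~B. Curtis, \emph{Some relations between homotopy and homology}, Ann. of Math. \textbf{82} (1965), 386--413.

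\bibitem{Param} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh, \emph{Parameterized algorithms}, Springer, 2015.

\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem{FV} M.~Filakovsk\'y and L.~Vok\v{r}\'inek, \emph{Are two given maps homotopic? An algorithmic viewpoint}, Found. Comput. Math. \textbf{20} (2020), 311--330; preprint arXiv:1312.2337.

\bibitem{Got} D.~H. Gottlieb, \emph{Applications of bundle map theory}, Trans. Amer. Math. Soc. \textbf{171} (1972), 23--50.

\bibitem{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979), 499--507.

\bibitem{MMNV} J.~Macdonald, A.~Myasnikov, A.~Nikolaev and S.~Vassileva, \emph{Logspace and compressed-word computations in nilpotent groups}, arXiv:1503.03888.

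\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{Manin} F.~Manin, \emph{Rational homotopy type and computability}, arXiv:2007.10632.

\bibitem{Mat} J.~Matou\v{s}ek, \emph{Computing higher homotopy groups is W[1]-hard}, arXiv:1304.7705.

\bibitem{May} J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{RV} V.~Roman'kov and E.~Ventura, \emph{The twisted conjugacy problem for pairs of endomorphisms in nilpotent groups}, arXiv:0910.3463.

\bibitem{Sch} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem{Sims} C.~C. Sims, \emph{Computation with finitely presented groups}, Cambridge University Press, 1994.

\end{thebibliography}
\end{document}
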